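\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lk}{lk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\br}{\boldsymbol r}
\allowdisplaybreaks

\title{Real-Rootedness and Simple Zeros\\ for the Full Morris Family of Constant Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

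\begin{document}
\maketitle

\begin{abstract}
Liu and Zhang proved that the numerator $h_n^*(y)$ of one Beck--Pixton summand of the Ehrhart polynomial of the Birkhoff polytope is real-rooted and gamma-positive. This numerator is a special case of a polynomial $\cH(y)$ obtained by deforming the Morris constant term with arbitrary exponents. We obtain the following results.
(i): We determine exactly the parameters for which $\cH(y)$ is real-rooted.
(ii): For these parameters, all nonzero roots are simple.
(iii): Written as $-\tan^2\vartheta$, the roots become equidistributed in $\vartheta$ as the number of variables grows, under a mild growth condition on the parameters.
Parts (ii) and (iii) are new even for $h_n^*(y)$. For the proof, we show that a Jack polynomial with parameter $\alpha\leq0$ is real stable if and only if $|\alpha|(\lambda_i-\lambda_j-1)<j-i$ for all $i<j$, and we bound its order of vanishing at real points. As a by-product, we prove that every Beck--Pixton summand has a palindromic and unimodal numerator.
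\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and preliminaries}

Let $n\geq3$, and let $H_n(t)$ be the number of $n\times n$ matrices over $\ZZ_{\geq0}$ whose rows and columns all sum to $t$. This is the Ehrhart polynomial of the Birkhoff polytope. The formula of Beck and Pixton~\cite{BP}, in the form used in~\cite{XZ}, is
\begin{equation}\label{eq:BP}
H_n(t)=\sum_{\br}\frac{n!}{r_1!\cdots r_n!}\,C_{\br}(t),\qquad
C_{\br}(t)=\CT_w\prod_{i=1}^n\frac{w_i^{(r_i-1)t}}{\prod_{j\ne i}(1-w_j/w_i)^{r_i}},
\end{equation}
where $\br\in\ZZ_{\geq0}^n$ has sum $n$. Throughout, constant terms are taken after expanding in powers of $w_i$ and of $w_j/w_i$ for $i<j$, and likewise for the letter $z$. We attach to each summand the numerator
\begin{equation}\label{eq:hr}
h^*_{\br}(y)=(-1)^{\sum_i(i-1)r_i}\,(1-y)^{(n-1)^2+1}\sum_{t\geq0}C_{\br}(t)y^t .
\end{equation}

Xin and Zhang~\cite{XZ} observed that the summand with $\br=(2,1,\ldots,1,0)$ resembles the Morris constant term~\cite{BV,Morris}
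\begin{equation}\label{eq:morris}
\CT_w\ \Delta(w)^{-k_3}\prod_{i=1}^m w_i^{1-k_1}(1-w_i)^{-k_2},
\qquad \Delta(w)=\prod_{1\leq i<j\leq m}(w_i-w_j).
\end{equation}
They conjectured that its numerator, denoted $h_n^*(y)$, is real-rooted. Liu and Zhang~\cite[Theorem~1.4]{LZ} proved this. They showed that $h_n^*(y)$ is a power of $y$ times a gamma-positive polynomial with only negative zeros. Their result concerns one choice of exponents for each $n$, and it leaves open the multiplicities and the distribution of the zeros.

We treat all exponents at once. Let $m,a,b,k$ be positive integers and let $p$ be any integer. Define
\begin{align}
G(y)&=\CT_w\frac1{\Delta(w)^k}\prod_{i=1}^m\frac{w_i^{p+1}}{(1-w_i)^a(w_i-y)^b}\in\ZZ[[y]],\label{eq:G}\\
\cH(y)&=\cH_{a,b,p}(y)=(1-y)^{D}G(y),\qquad D=m(a+b-1)+k\binom m2,\label{eq:H}
\end{align}
where $(w_i-y)^{-b}$ is expanded in powers of $y/w_i$. The value $G(0)$ is \eqref{eq:morris} with $(k_1,k_2,k_3)=(b-p,a,k)$. For $(a,b,k,p)=(3,1,2,m)$ and $n=m+2$, the series $(1-y)^{-2}G(y)$ is the generating function of the Xin--Zhang summand \cite[Section~2.4]{LZ}, and $D+2=(n-1)^2+1$. Hence
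\begin{equation}\label{eq:special}
h^*_{m+2}(y)=\cH(y)\qquad\text{for }(a,b,k,p)=(3,1,2,m).
\end{equation}

A polynomial $A(y)$ of degree $L$ is \emph{palindromic} if $y^LA(1/y)=A(y)$. In that case it can be written uniquely as $\sum_{0\leq j\leq L/2}\gamma_jy^j(1+y)^{L-2j}$, and $\sum_j\gamma_js^j$ is its \emph{gamma polynomial}. Let $\HH$ be the open upper half-plane. A polynomial in $q$ variables is \emph{stable} if it has no zero in $\HH^q$, and \emph{real stable} if it also has real coefficients.

\subsection{Main results}

We begin with two results on symmetric polynomials in $x_1,\ldots,x_q$. Partitions are padded with zeros to length $q$. We write $\preceq$ for the dominance order and $m_\lambda$ for the monomial symmetric polynomials. With $\partial_r=\partial/\partial x_r$, put
\[
\mathcal A=\sum_{r=1}^qx_r^2\partial_r^2,\qquad
\mathcal B=2\sum_{r<s}\frac{x_r^2\partial_r-x_s^2\partial_s}{x_r-x_s},\qquad
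\mathcal D_\alpha=\alpha\mathcal A+\mathcal B .
\]
The \emph{Jack polynomial} $P_\lambda^{(\alpha)}$ is the unique eigenfunction of $\mathcal D_\alpha$ of the form $m_\lambda+\sum_{\mu\prec\lambda}p_\mu m_\mu$ with $p_\mu\in\mathbb Q(\alpha)$; see~\cite{StanleyJack}. It is \emph{regular} at a real value of $\alpha$ if no $p_\mu$ has a pole there.

\begin{theorem}\label{thm:jack}
For $\alpha\leq0$, the following are equivalent.
\begin{enumerate}
\item The partition $\lambda$ satisfies
\begin{equation}\label{eq:criterion}
|\alpha|\,(\lambda_i-\lambda_j-1)<j-i\qquad(1\leq i<j\leq q).
\end{equation}
\item $P_\lambda^{(\alpha)}$ is regular and real stable.
\item $P_\lambda^{(\alpha)}$ is regular and has nonnegative coefficients.
\end{enumerate}
When they hold, $p_\mu>0$ for every $\mu\prec\lambda$.
\end{theorem}

At $\alpha=-1$, condition \eqref{eq:criterion} says that $\lambda_i-\lambda_{i+1}\leq1$ for all $i$. In this case (i)$\Rightarrow$(ii) is \cite[Theorem~1.3]{LZ}, so the hypothesis of that theorem is also necessary. Koroteev~\cite{Koroteev} obtained nonnegativity of the coefficients for a staircase family at $\alpha=-1,-\frac12,-\frac13,\ldots$ from a constant term formula.

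We write $y^{\times p}$ for a list of $p$ copies of $y$.

\begin{theorem}\label{thm:simple}
Let $\alpha<0$ and let $\lambda$ satisfy \eqref{eq:criterion}.
\begin{enumerate}
\item If the coordinates of $\xi\in(\RR\setminus\{0\})^q$ take exactly $\ell$ distinct values, then $P_\lambda^{(\alpha)}$ vanishes at $\xi$ to order at most $\ell-1$.
\item For $0\leq p\leq q$, the polynomial $P_\lambda^{(\alpha)}(y^{\times p},1^{\times(q-p)})$ has degree $\lambda_1+\cdots+\lambda_p$ and order $\lambda_{q-p+1}+\cdots+\lambda_q$ at zero. Its other zeros are negative and simple.
\end{enumerate}
\end{theorem}

For the family \eqref{eq:H}, the relevant data are
\begin{equation}\label{eq:data}
\begin{gathered}
q=a+b-2+k(m-1),\qquad d=m(a-1)+k\binom m2,\qquad \bar d=m(b-1)+k\binom m2,\\
\lambda=\bigl(m^{\times(a-1)},(m-1)^{\times k},\ldots,2^{\times k},1^{\times k},0^{\times(b-1)}\bigr).
\end{gathered}
\end{equation}
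The list $\lambda$ has $q$ entries with sum $d$, and $d+\bar d=mq$. Our principal result decides real-rootedness for every value of the parameters.

\begin{theorem}\label{thm:main}
Let $m,a,b,k\geq1$ and $p\in\ZZ$. Then $\cH(y)$ is a nonzero polynomial with the following properties.
\begin{enumerate}
\item Let $0\leq p\leq q$. Put $N=\lambda_{q-p+1}+\cdots+\lambda_q$ and $L=\lambda_1+\cdots+\lambda_p-N$. Then
\[
\cH(y)=y^NA(y),\qquad A(y)=\sum_{j=0}^LA_jy^j,
\]
where the $A_j$ are positive integers and $A(y)$ has $L$ distinct negative zeros. In particular,
\begin{equation}\label{eq:newton}
A_j^2>\frac{(j+1)(L-j+1)}{j(L-j)}A_{j-1}A_{j+1}\qquad(1\leq j<L).
\end{equation}
\item If, in addition, $2p=q$ or $a=b$, then $A(y)$ is palindromic. Its gamma polynomial has positive integer coefficients and $\lfloor L/2\rfloor$ distinct negative zeros.
\item If $p<0$, then $\cH(y)$ is real-rooted if and only if $d\leq1$. If $p>q$, then it is real-rooted if and only if $\bar d\leq1$.
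\end{enumerate}
\end{theorem}

In the real-rooted cases of (iii), $\cH(y)$ is a power of $y$ times a polynomial of degree at most one. Apart from these trivial cases, $0\leq p\leq q$ is therefore the exact range of real-rootedness. In the case \eqref{eq:special} we have $q=2m=2p$. Parts (i) and (ii) then recover the theorem of Liu and Zhang, and add that the nonzero roots of $h_n^*$ and the roots of its gamma polynomial are simple.

We next locate the zeros.

\begin{theorem}\label{thm:limit}
Consider a sequence of parameters with $m\to\infty$, $(a+b)/(km)\to0$ and $p/q\to\tau\in(0,1)$. Write the zeros of $A(y)$ as $-\tan^2\vartheta_1,\ldots,-\tan^2\vartheta_L$ with $0<\vartheta_j<\pi/2$. Then $L\sim\tau(1-\tau)km^2$, and $\frac1L\sum_j\delta_{\vartheta_j}$ converges weakly to the uniform distribution on $[0,\pi/2]$.
\end{theorem}

The limit depends neither on $k$ nor on $\tau$. The theorem applies to $h_n^*$ with $\tau=1/2$.

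Our last result covers all terms of \eqref{eq:BP}.

\begin{theorem}\label{thm:BP}
For every $\br$, we have $h^*_{\br}(y)=\sum_{j=0}^{(n-1)(n-2)}c_jy^j$ with integers $c_j$ satisfying
\[
c_j=c_{(n-1)(n-2)-j},\qquad 0\leq c_0\leq c_1\leq\cdots\leq c_{\binom{n-1}2}.
\]
\end{theorem}

We do not prove that every nonzero $h^*_{\br}$ is real-rooted; see the end of Section~\ref{sec:byproducts}.

The paper is organized as follows. Section~\ref{sec:ct} transforms the constant term by a M\"obius substitution. Section~\ref{sec:stable} proves Theorems~\ref{thm:jack} and~\ref{thm:simple}. In Section~\ref{sec:morris} we identify $\cH(y)$ with a specialization of $P_\lambda^{(-k/2)}$ and deduce Theorem~\ref{thm:main}. Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}, and Section~\ref{sec:byproducts} contains a central limit theorem and the proof of Theorem~\ref{thm:BP}. The M\"obius substitution, the passage to a symmetric polynomial, and the use of the semigroup $e^{t\mathcal D_\alpha}$ all come from \cite{LZ}, where $k=2$ and $\alpha=-1$. The main new steps are the necessity statements, the local argument for Theorem~\ref{thm:simple}, and the arguments of the last two sections.

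\section{The constant terms}\label{sec:ct}

All integrals in this section are taken over counterclockwise circles centered at the origin, and include the factor $(2\pi\ii)^{-m}$.

\begin{lemma}\label{lem:integral}
For all sufficiently small $y\neq0$ and any radii $|y|^{-1}>R_1>\cdots>R_m>1$,
\begin{equation}\label{eq:integral}
\cH(y)=\oint_{|z_i|=R_i}\frac1{\Delta(z)^k}\prod_{i=1}^m\frac{(1+yz_i)^p(1+z_i)^{q-p}}{z_i^a}\,\dd z_1\cdots\dd z_m .
\end{equation}
\end{lemma}

\begin{proof}
The expansions in \eqref{eq:G} converge absolutely for $1>|w_1|>\cdots>|w_m|>|y|$. Thus $G(y)$ is the integral of
\begin{equation}\label{eq:form}
\Delta(w)^{-k}\prod_{i=1}^m w_i^p(1-w_i)^{-a}(w_i-y)^{-b}\,\dd w_i
\end{equation}
over any circles in this region. By Cauchy's theorem, the right side of \eqref{eq:integral} does not depend on the radii. We take $R_i=4^{m+1-i}$, write $i^*=m+1-i$, and substitute
\[
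w_i=\frac{1+yz_{i^*}}{1+z_{i^*}} .
\]
For small $y$, the image of the circle $|z_{i^*}|=4^i$ lies in the annulus $\frac12 4^{-i}<|w_i|<2\cdot4^{-i}$ and has winding number $-1$. The form \eqref{eq:form} is holomorphic on the product of these disjoint annuli. Hence the image curves, with their orientations reversed, may be used to compute $G(y)$. We have
\begin{gather*}
1-w_i=\frac{(1-y)z_{i^*}}{1+z_{i^*}},\qquad w_i-y=\frac{1-y}{1+z_{i^*}},\qquad
\dd w_i=-\frac{(1-y)\,\dd z_{i^*}}{(1+z_{i^*})^2},\\
\Delta(w)=(1-y)^{\binom m2}\Delta(z)\prod_{i=1}^m(1+z_i)^{1-m}.
\end{gather*}
The signs of the differentials cancel the reversals of orientation. The total exponent of $1+z_i$ is $-p+a+b-2+k(m-1)=q-p$, and that of $1-y$ is $-D$.
\end{proof}

\begin{proposition}\label{prop:ct}
For $p\leq q$,
\begin{equation}\label{eq:ct}
\cH_{a,b,p}(y)=\CT_z\frac1{\Delta(z)^k}\prod_{i=1}^m z_i^{1-a}(1+yz_i)^p(1+z_i)^{q-p},
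\end{equation}
and this is a polynomial of degree at most $d$ with integer coefficients. For every $p\in\ZZ$,
\begin{equation}\label{eq:swap}
\cH_{a,b,p}(y)=y^{mp-\bar d}\,\cH_{b,a,q-p}(y).
\end{equation}
In particular, $\cH(y)$ is always a polynomial.
\end{proposition}

\begin{proof}
If $p\leq q$, the integrand in \eqref{eq:integral} has no pole at $z_i=-1$. Shrinking the circles gives \eqref{eq:ct}. The factor $\Delta(z)^{-k}\prod_iz_i^{1-a}$ is homogeneous of degree $-d$, so only the terms of degree $d$ in $z$ of the remaining power series contribute. These have degree at most $d$ in $y$.

For \eqref{eq:swap}, replace each $z_i$ by $1/(yz_{i^*})$ in \eqref{eq:integral}. The new radii satisfy the same inequalities, and the signs of the differentials again cancel the reversals of orientation. The exponents of $1+yz_i$ and $1+z_i$ are interchanged. The exponent of $z_i$ becomes $-q+a-2+k(m-1)=-b$, and the power of $y$ that comes out is
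\[
m(p-q+a-1)+k\binom m2=mp-\bar d .
\]
If $p>q$, this exponent is positive and $q-p\leq q$, so the right side of \eqref{eq:swap} is a polynomial.
\end{proof}

\section{Real stable Jack polynomials}\label{sec:stable}

\subsection{Facts about stability}

By Hurwitz's theorem, a limit of stable polynomials of bounded degree is stable or zero. In particular, identifying variables and setting variables equal to real numbers preserve real stability, unless the result is zero. We also use \cite[Theorem~6.1]{COSW}: \emph{all nonzero coefficients of a homogeneous real stable polynomial have the same sign.} The next lemma is standard.

\begin{lemma}\label{lem:facts}
Let $Q$ be real stable with nonnegative coefficients, and let $u\in\RR_{>0}^q$.
\begin{enumerate}
\item $\partial_r(\partial_sQ/Q)\leq0$ at $u$ for all $r,s$.
\item If $Q$ is homogeneous and symmetric in its $r$th and $s$th variables, then $(u_r-u_s)(\partial_rQ-\partial_sQ)(u)\leq0$.
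\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix all variables but the $s$th in $\HH$. The zeros in the $s$th variable then lie outside $\HH$, so $\operatorname{Im}(\partial_sQ/Q)\leq0$ on $\HH^q$. By continuity, this also holds at the point obtained from $u$ by adding $\ii\epsilon$ to $u_r$, for small $\epsilon>0$. Divide by $\epsilon$ and let $\epsilon\to0$.

(ii) Let $u+v$ be obtained from $u$ by exchanging $u_r$ and $u_s$. The real polynomial $t\mapsto Q(v+tu)$ has no zero in $\HH$, so it is real-rooted. By homogeneity, so is $g(t)=Q(u+tv)$. Since $g>0$ on $[0,1]$, the function $\log g$ is concave there. As $g(0)=g(1)$, we get $g'(0)\geq0$, which is the assertion.
\end{proof}

\subsection{The operator and its semigroup}

For integers $i>j\geq0$, division gives
\begin{equation}\label{eq:pair}
\frac{x_1^2\partial_1-x_2^2\partial_2}{x_1-x_2}\bigl(x_1^ix_2^j+x_1^jx_2^i\bigr)
=i\bigl(x_1^ix_2^j+x_1^jx_2^i\bigr)+(i-j)\sum_{l=1}^{i-j-1}x_1^{i-l}x_2^{j+l},
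\end{equation}
and the same operator multiplies $x_1^ix_2^i$ by $i$. Summing over all pairs of variables, we obtain
\begin{equation}\label{eq:triangular}
\mathcal D_\alpha m_\nu=\varepsilon_\nu m_\nu+\sum_{\mu\prec\nu}c_{\nu\mu}m_\mu,\qquad
\varepsilon_\nu=2\sum_{(i,j)\in[\nu]}\bigl(\alpha(j-1)+q-i\bigr),
\end{equation}
where $[\nu]=\{(i,j):1\leq j\leq\nu_i\}$ is the diagram of $\nu$. By \eqref{eq:pair}, the $c_{\nu\mu}$ are nonnegative and independent of $\alpha$. Moreover, $c_{\nu\mu}>0$ when $[\mu]$ arises from $[\nu]$ by moving one cell to a lower row. With $p_\lambda=1$, the eigenvalue equation for $\sum_{\mu\preceq\lambda}p_\mu m_\mu$ reads
\begin{equation}\label{eq:recursion}
(\varepsilon_\lambda-\varepsilon_\mu)\,p_\mu=\sum_{\mu\prec\nu\preceq\lambda}c_{\nu\mu}p_\nu\qquad(\mu\prec\lambda).
\end{equation}

We also need a second form of the operator. Let
\[
\mathcal E=\sum_rx_r\partial_r,\qquad \mathcal C_{rs}=x_rx_s\frac{\partial_r-\partial_s}{x_r-x_s}.
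\]
The $(r,s)$ term of $\mathcal B/2$ equals $x_r\partial_r+x_s\partial_s+\mathcal C_{rs}$. Hence
\begin{equation}\label{eq:second-form}
\mathcal D_\alpha=\alpha\mathcal A+2\sum_{r<s}\mathcal C_{rs}+2(q-1)\mathcal E .
\end{equation}

Let $e_j$ be the elementary symmetric polynomials, and put $E_\lambda=\prod_je_{\lambda'_j}$, where $\lambda'$ is the conjugate partition. Each $e_j$ is real stable \cite[Lemma~4.4]{LZ}, and hence so is $E_\lambda$. Moreover, $E_\lambda-m_\lambda$ is a combination of the $m_\mu$ with $\mu\prec\lambda$ \cite[I.(2.3)]{Macdonald}.

The following lemma is \cite[Theorem~1.2]{LZ} when $\alpha=-1$, and the argument given there works for all $\alpha\leq0$. We recall it in brief form.

\begin{lemma}\label{lem:semigroup}
For $\alpha\leq0$ and $t\geq0$, the operator $e^{t\mathcal D_\alpha}$ preserves real stability of symmetric polynomials.
\end{lemma}

\begin{proof}
Let $M_t$ be the linear map $z^j\mapsto e^{-tj(j-1)}z^j$. By a theorem of Laguerre, $M_t(1+z)^l$ has only negative zeros for every $l$. By the Schur--Szeg\H{o} composition theorem, $M_t$ therefore preserves the property that all zeros lie in a given open or closed half-plane bounded by $\RR$. See \cite[Chapters~3 and~5]{RS} for these two theorems, or \cite[Proposition~4.6]{LZ} for a direct proof. Applying $M_t$ in each variable, we see that $e^{-t\mathcal A}$ preserves stability.

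The operator $\mathcal B$ is a derivation of the ring of symmetric polynomials, and $\mathcal Be_j=j(2q-j-1)e_j$ by \eqref{eq:triangular}. Thus $e^{t\mathcal B}$ is the ring automorphism $e_j\mapsto e^{tj(2q-j-1)}e_j$. This means that $(e^{t\mathcal B}F)(x)=F(\tilde x)$, where
\[
\prod_r(z-\tilde x_r)=e^{tq(q-1)}M_t\prod_r(z-x_r).
\]
If $x\in\HH^q$, then $\tilde x\in\HH^q$. So $e^{t\mathcal B}$ preserves stability.

On symmetric polynomials of bounded degree, $e^{t\mathcal D_\alpha}$ is the limit of $(e^{t\mathcal B/l}e^{-t|\alpha|\mathcal A/l})^l$ as $l\to\infty$. It is real and invertible, so the lemma follows from Hurwitz's theorem.
\end{proof}

\subsection{The stability criterion}

\begin{proof}[Proof of Theorem~\ref{thm:jack}]
(i)$\Rightarrow$(ii). Let $\mu\prec\lambda$. No row meets both $[\lambda]\setminus[\mu]$ and $[\mu]\setminus[\lambda]$. By dominance, each initial set of rows contains at least as many cells of the first set as of the second. We may therefore match the cells $(i,j)$ of the first set with the cells $(i',j')$ of the second so that $i<i'$. Since $j\leq\lambda_i$ and $j'\geq\lambda_{i'}+1$, each matched pair contributes
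\[
2\bigl(i'-i-|\alpha|(j-j')\bigr)\geq2\bigl(i'-i-|\alpha|(\lambda_i-\lambda_{i'}-1)\bigr)>0
\]
to $\varepsilon_\lambda-\varepsilon_\mu$. Thus $\varepsilon_\lambda>\varepsilon_\mu$. By \eqref{eq:recursion}, $P=P_\lambda^{(\alpha)}$ is regular, and it is the only eigenfunction of the prescribed form at this value of $\alpha$.

Every $\mu\prec\lambda$ arises from some $\nu\preceq\lambda$ by moving one cell to a lower row \cite[I.(1.16)]{Macdonald}. So \eqref{eq:recursion} and downward induction give $p_\mu>0$, which is the last assertion of the theorem.

The difference $E_\lambda-P$ lies in the span of the $m_\mu$ with $\mu\prec\lambda$. This span is invariant under $\mathcal D_\alpha-\varepsilon_\lambda$, whose eigenvalues on it are negative. Hence $e^{t(\mathcal D_\alpha-\varepsilon_\lambda)}E_\lambda\to P$ as $t\to\infty$. By Lemma~\ref{lem:semigroup}, $P$ is real stable.

(ii)$\Rightarrow$(iii). The polynomial $P$ is homogeneous and has a coefficient equal to $1$, so all its coefficients are nonnegative.

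(iii)$\Rightarrow$(i). Suppose that \eqref{eq:criterion} fails for some $i<j$. Then $\lambda_i-\lambda_j\geq2$. It still fails if we replace $i$ by the last row of length $\lambda_i$ and $j$ by the first row of length $\lambda_j$. After this replacement, moving one cell from row $i$ to row $j$ gives a partition $\mu$ with
\[
\varepsilon_\lambda-\varepsilon_\mu=2\bigl(j-i-|\alpha|(\lambda_i-\lambda_j-1)\bigr)\leq0 .
\]
The left side of \eqref{eq:recursion} is then at most zero, while the right side is at least $c_{\lambda\mu}>0$. This is a contradiction.
\end{proof}

\subsection{The order of vanishing at real points}

We examine the eigenvalue equation to lowest order at a real zero. Stability forces all its terms to have the same sign, so each of them must vanish. For a different use of sign conditions at multiple zeros, in the classification of stability-preserving semigroups, see Wei~\cite{Wei}.

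\begin{proof}[Proof of Theorem~\ref{thm:simple}]
(i) Write $P=P_\lambda^{(\alpha)}$. Let $B_1,\ldots,B_\ell$ be the blocks of indices on which $\xi$ is constant, and let $\beta_1,\ldots,\beta_\ell$ be the corresponding values. Suppose that $P$ vanishes at $\xi$ to order $\nu\geq1$, and set
\[
Q(u)=\lim_{\epsilon\to0^+}\epsilon^{-\nu}P(\xi+\epsilon u).
\]
This is a nonzero homogeneous real stable polynomial of degree $\nu$, symmetric within each block. After changing its sign if necessary, we may assume that its coefficients are nonnegative.

By \eqref{eq:second-form}, $(\alpha\mathcal A+2\sum_{r<s}\mathcal C_{rs})P$ is a constant multiple of $P$. Put $x=\xi+u$ and take the terms of degree $\nu-2$ in $u$. If $r$ and $s$ lie in different blocks, then $x_r-x_s$ does not vanish at $\xi$, so $\mathcal C_{rs}P$ has order at least $\nu-1$. If they lie in the same block, then $x_r-x_s=u_r-u_s$. We obtain
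\begin{equation}\label{eq:leading}
\alpha\sum_{r=1}^q\xi_r^2\,\partial_r^2Q+2\sum_{\substack{r<s\\ \xi_r=\xi_s}}\xi_r^2\,\frac{\partial_rQ-\partial_sQ}{u_r-u_s}=0 .
\end{equation}
On the positive orthant, each term of the first sum is at most zero after multiplication by $\alpha<0$. Each term of the second sum is at most zero by Lemma~\ref{lem:facts}(ii). So every term vanishes identically.

Since all $\xi_r\ne0$, it follows that $\partial_rQ=\partial_sQ$ within each block and that $\partial_r^2Q=0$ for all $r$. The first condition says that $Q$ is a polynomial in the block sums $U_i=\sum_{r\in B_i}u_r$. The second says that it has degree at most one in each $U_i$. Hence $\nu\leq\ell$.

The terms of degree $\nu-1$ in Euler's identity $\mathcal EP=|\lambda|P$ give
\begin{equation}\label{eq:euler}
\sum_{i=1}^\ell|B_i|\,\beta_i\,\frac{\partial Q}{\partial U_i}=0 .
\end{equation}
If $\nu=\ell$, then $Q$ is a nonzero multiple of $U_1\cdots U_\ell$, which violates \eqref{eq:euler}. Thus $\nu\leq\ell-1$.

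(ii) Let $f(y)=P(y^{\times p},1^{\times(q-p)})$. In a monomial of $m_\mu$ with $\mu\preceq\lambda$, any $p$ of the exponents have sum between $\lambda_{q-p+1}+\cdots+\lambda_q$ and $\lambda_1+\cdots+\lambda_p$. Both bounds are attained in $m_\lambda$, and $P$ has nonnegative coefficients. This gives the order and the degree of $f$. By stability $f$ is real-rooted, and it has no positive zero.

Let $f(y_0)=0$ with $y_0<0$; then $0<p<q$. Apply part (i) to $\xi=(y_0^{\times p},1^{\times(q-p)})$. We get $\nu=1$, so $Q=\kappa_1U_1+\kappa_2U_2\neq0$. By \eqref{eq:euler}, $py_0\kappa_1+(q-p)\kappa_2=0$, and so $\kappa_1\ne0$. Therefore $f'(y_0)=\pm p\kappa_1\neq0$.
\end{proof}

\section{The Jack polynomial associated with the constant term}\label{sec:morris}

From now on $q,d,\lambda$ are as in \eqref{eq:data}. The conjugate of $\lambda$ has parts $\lambda'_i=a-1+k(m-i)$ for $1\leq i\leq m$. Define
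\[
K=\prod_{r=1}^q\prod_{i=1}^m(1+x_rz_i),\qquad W=\Delta(z)^{-k}\prod_{i=1}^mz_i^{-a},\qquad F(x)=\Res_zKW,
\]
where $\Res_z$ extracts the coefficient of $(z_1\cdots z_m)^{-1}$. By \eqref{eq:ct},
\begin{equation}\label{eq:specialization}
\cH(y)=F(y^{\times p},1^{\times(q-p)})\qquad(0\leq p\leq q).
\end{equation}

\subsection{The leading term and the differential equations}

\begin{lemma}\label{lem:leading}
We have $F=m_\lambda+\sum_{\mu\prec\lambda}p_\mu m_\mu$ with integers $p_\mu$.
\end{lemma}

\begin{proof}
Expanding $\Delta(z)^{-k}$ gives
\[
F=\sum_{f}\ \prod_{i<j}\binom{f_{ij}+k-1}{k-1}\prod_{i=1}^me_{\delta_i}(x),\qquad
\delta_i=\lambda'_i+\sum_{j>i}f_{ij}-\sum_{j<i}f_{ji}.
\]
The sum is over arrays $f=(f_{ij})_{i<j}$ of nonnegative integers for which all $\delta_i$ lie in $[0,q]$. For $1\leq l\leq m$,
\[
\delta_1+\cdots+\delta_l=\lambda'_1+\cdots+\lambda'_l+\sum_{i\leq l<j}f_{ij}.
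\]
This bounds every $f_{ij}$, so the sum is finite. The array $f=0$ contributes $E_\lambda$. If $f\neq0$, the same identity shows that the decreasing rearrangement of $\delta$ strictly dominates $\lambda'$. Conjugation reverses dominance, so $\prod_ie_{\delta_i}=E_\mu$ for some $\mu\prec\lambda$.
\end{proof}

The polynomial $F$ satisfies one differential equation for each variable. Systems of this kind were found by Kaneko~\cite{Kaneko} for Selberg integrals, and we use his method of integration by parts.

\begin{lemma}\label{lem:pde}
Put $c=a-2+k(m-1)$. For $1\leq r\leq q$,
\begin{equation}\label{eq:pde}
\frac k2\,x_r^2\partial_r^2F-c\,x_r\partial_rF-\sum_{s\neq r}\mathcal C_{rs}F=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u_{ri}=x_rz_i/(1+x_rz_i)$. The product rule gives
\begin{equation}\label{eq:Kderivatives}
x_r\partial_rK=K\sum_iu_{ri},\qquad x_r^2\partial_r^2K=2K\sum_{i<j}u_{ri}u_{rj}.
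\end{equation}
Direct calculation gives, for $s\neq r$ and $i\neq j$,
\begin{equation}\label{eq:two-identities}
u_{ri}u_{si}=-\frac{x_su_{ri}-x_ru_{si}}{x_r-x_s},\qquad
\frac{z_iu_{ri}-z_ju_{rj}}{z_i-z_j}=u_{ri}+u_{rj}-u_{ri}u_{rj}.
\end{equation}
The first identity shows that $K\sum_iu_{ri}u_{si}=-\mathcal C_{rs}K$. Since $z_i\,\partial u_{ri}/\partial z_i=u_{ri}-u_{ri}^2$, we have
\[
\frac1{KW}\frac{\partial}{\partial z_i}\bigl(z_iu_{ri}KW\bigr)
=(2-a)u_{ri}+\sum_{s\neq r}u_{ri}u_{si}-k\sum_{j\neq i}\frac{z_iu_{ri}}{z_i-z_j}.
\]
Sum over $i$ and use the second identity in \eqref{eq:two-identities}. The result is
\[
-c\sum_iu_{ri}+\sum_{s\ne r}\sum_iu_{ri}u_{si}+k\sum_{i<j}u_{ri}u_{rj}.
\]
By \eqref{eq:Kderivatives}, this means that
\[
\sum_i\frac{\partial}{\partial z_i}\bigl(z_iu_{ri}KW\bigr)
=W\Bigl(\frac k2x_r^2\partial_r^2-c\,x_r\partial_r-\sum_{s\neq r}\mathcal C_{rs}\Bigr)K .
\]
The left side has residue zero, and operators in $x$ commute with $\Res_z$.
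\end{proof}

\begin{proposition}\label{prop:F}
The partition $\lambda$ satisfies \eqref{eq:criterion} for $\alpha=-k/2$, and $F=P_\lambda^{(-k/2)}$. In particular, $F$ is real stable with nonnegative coefficients.
\end{proposition}

\begin{proof}
If $q=0$, then $F=1$. Let $q\geq1$. Condition \eqref{eq:criterion} is automatic when $\lambda_i-\lambda_j\leq1$. If $\lambda_i-\lambda_j=h\geq2$, each of the $h-1$ intermediate values occurs $k$ times in $\lambda$. So $j-i>k(h-1)>\frac k2(h-1)$, as required.

Sum \eqref{eq:pde} over $r$ and compare with \eqref{eq:second-form}. We get $\mathcal D_{-k/2}F=(2q-2-c)\,dF$. Now apply Lemma~\ref{lem:leading} and the uniqueness noted in the proof of Theorem~\ref{thm:jack}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By \eqref{eq:specialization}, Proposition~\ref{prop:F} and Theorem~\ref{thm:simple}(ii), $\cH(y)=y^NA(y)$, where $A$ has degree $L$ and $L$ distinct negative zeros. The leading coefficient of $A$ is positive, so all its coefficients are positive. They are integers by Proposition~\ref{prop:ct}. Newton's inequalities are strict unless all zeros coincide \cite[Theorem~51]{HLP}, which gives \eqref{eq:newton}.

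(ii) The symmetry and homogeneity of $F$ give $\cH_{a,b,q-p}(y)=y^d\,\cH_{a,b,p}(1/y)$. The left side is a power of $y$ times $\cH_{a,b,p}(y)$. This is trivial if $2p=q$, and it follows from \eqref{eq:swap} if $a=b$. Hence $A$ is palindromic.

The zeros of $A$ are simple. So they form $\lfloor L/2\rfloor$ pairs $-\rho,-1/\rho$ with distinct $\rho>1$, together with $-1$ if $L$ is odd. Since
\[
(y+\rho)(y+1/\rho)=(1+y)^2+(\rho+1/\rho-2)\,y,
\]
the gamma polynomial is $A_0\prod_\rho\bigl(1+(\rho+1/\rho-2)s\bigr)$. The numbers $\rho+1/\rho-2$ are positive and distinct. The gamma coefficients are integers because the change of basis is unitriangular over $\ZZ$.

(iii) By \eqref{eq:swap}, it suffices to treat $p<0$. Write $\cH_p=\cH_{a,b,p}$. For every integer $p\leq q$, insert
\[
(1+yz_i)^p(1+z_i)^{q-p}=(1+z_i)^q\sum_{j\geq0}\binom pj\Bigl(\frac{z_i}{1+z_i}\Bigr)^j(y-1)^j
\]
into \eqref{eq:ct}. We see that $\cH_p^{(j)}(1)$ is a polynomial in $p$ of degree at most $j$. In particular, $\cH_p(1)=F(1^{\times q})>0$, so $\cH_p\neq0$. If $d\leq1$, then $\cH_p$ has degree at most one and is real-rooted.

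Let $d\geq2$. Then $q\geq2$, by \eqref{eq:data}. Write $\cH_p(y)=\cH_p(1)\prod_{j=1}^d\bigl(1+\eta_j(y-1)\bigr)$ with $\eta_j\in\CC$, and put
\[
\Xi(p)=(d-1)\,\cH_p'(1)^2-d\,\cH_p(1)\,\cH_p''(1)=\cH_p(1)^2\sum_{i<j}(\eta_i-\eta_j)^2 .
\]
The first expression shows that $\Xi$ is a polynomial in $p$ of degree at most two. Since $\cH_0$ is constant and $\cH_q$ is a multiple of $y^d$, we have $\Xi(0)=\Xi(q)=0$. Thus $\Xi(p)=\kappa\,p(q-p)$ for a constant $\kappa$.

For $p=1$, the $\eta_j$ are real by part (i). If they were all equal, then $\cH_1$ would be a multiple of $1$, of $y^d$, or of $(y+\rho)^d$ with $\rho\neq0$. Part (i) excludes these cases, because $\cH_1$ has degree $\lambda_1>0$, has order $\lambda_q<d$ at zero, and has simple nonzero roots. Hence $\Xi(1)>0$ and $\kappa>0$. For $p<0$ we conclude that $\Xi(p)<0$. So some $\eta_j$ is not real, and $\cH_p$ has a nonreal zero.
\end{proof}

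\section{The limiting distribution of the zeros}\label{sec:limit}

We pass to the limit in \eqref{eq:pde}, in the manner of the loop equations of random matrix theory; see, for example,~\cite{Johansson}. Stability supplies both the compactness and the error bounds that are needed.

Throughout this section the parameters vary as in Theorem~\ref{thm:limit}, and $\bar\tau=1-\tau$. The hypotheses imply
\begin{equation}\label{eq:ratios}
\frac{km}q\to1,\qquad \frac cq\to1,\qquad \frac d{mq}\to\frac12 .
\end{equation}
We may assume that $2\leq p<q$.

\begin{proposition}\label{prop:log-derivative}
For every $y>0$ with $y\ne1$,
\[
\frac1{mq}\,\frac{y\cH'(y)}{\cH(y)}\longrightarrow\frac{\tau^2}2+\tau\bar\tau\,\frac{\sqrt y}{1+\sqrt y}.
\]
\end{proposition}

\begin{proof}
For $x>0$, let $\phi_s(x)$ be the value of $x_s\partial_sF/F$ at the point $(x,y^{\times(p-1)},1^{\times(q-p)})$. By symmetry, $\phi_s=\phi_2$ for $2\leq s\leq p$ and $\phi_s=\phi_q$ for $s>p$. Also
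\begin{equation}\label{eq:phi-values}
\phi_2(y)=\phi_1(y),\qquad \phi_q(1)=\phi_1(1),\qquad \frac{y\cH'(y)}{\cH(y)}=p\,\phi_1(y).
\end{equation}

\emph{Compactness.} At this point $F$ is a real-rooted polynomial in $x$ of degree at most $m$, with nonnegative coefficients. Hence $\phi_1(x)=\sum_jx/(x+\rho_j)$, with at most $m$ terms and all $\rho_j\geq0$. The functions $\phi_1/m$ are therefore holomorphic and locally uniformly bounded on $\Omega=\CC\setminus(-\infty,0]$. By Montel's theorem, every subsequence has a further subsequence on which $\phi_1/m$ converges to a holomorphic function $R$ on $\Omega$. It suffices to determine $R$.

\emph{The limiting equation.} Euler's identity gives
\begin{equation}\label{eq:phi-sum}
\phi_1+(p-1)\phi_2+(q-p)\phi_q=d .
\end{equation}
By Lemma~\ref{lem:facts}(i), both $\phi_2$ and $\phi_q$ are nonincreasing on $(0,\infty)$. Since $0\leq\phi_1\leq m$ there, \eqref{eq:phi-sum} shows that $\phi_2$ varies by at most $m/(p-1)$ and $\phi_q$ by at most $m/(q-p)$. Both bounds are $O(1)$. By \eqref{eq:phi-values}, we get $\phi_2(x)/m\to R(y)$ and $\phi_q(x)/m\to R(1)$ for every $x>0$. Then \eqref{eq:phi-sum} and \eqref{eq:ratios} give
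\begin{equation}\label{eq:normalization}
\tau R(y)+\bar\tau R(1)=\tfrac12 .
\end{equation}

For $x\neq y,1$, equation \eqref{eq:pde} with $r=1$, divided by $F$, is
\[
\frac k2\bigl(\phi_1^2+x\phi_1'-\phi_1\bigr)-c\,\phi_1-(p-1)\frac{y\phi_1-x\phi_2}{x-y}-(q-p)\frac{\phi_1-x\phi_q}{x-1}=0 .
\]
Here $|x\phi_1'-\phi_1|\leq m$. Dividing by $mq$ and passing to the limit, we obtain
\begin{equation}\label{eq:loop}
\frac12R(x)^2-R(x)-\tau\,\frac{yR(x)-xR(y)}{x-y}-\bar\tau\,\frac{R(x)-xR(1)}{x-1}=0 .
\end{equation}
By analytic continuation, this holds on $\Omega$.

\emph{Solving the equation.} Put
\[
U(x)=\frac{\tau}{x-y}+\frac{\bar\tau}{x-1},\qquad S(x)=xU(x)-R(x).
\]
Since $\tau+\bar\tau=1$, completing the square in \eqref{eq:loop} gives
\[
S(x)^2=x^2U(x)^2-2x\Bigl(\frac{\tau R(y)}{x-y}+\frac{\bar\tau R(1)}{x-1}\Bigr).
\]
The function $T(x)=(x-y)(x-1)S(x)$ is holomorphic on $\Omega$ and real on $(0,\infty)$. The last display shows that $T(x)^2=xV(x)$ for a polynomial $V$ of degree at most three. Its cubic coefficient vanishes by \eqref{eq:normalization}.

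The values $T(y)=\tau y(y-1)$ and $T(1)=\bar\tau(1-y)$ have opposite signs. So $T$ has a zero between $1$ and $y$, and this is a double zero of $V$. Thus $V$ is the square of a linear polynomial, and $T(x)$ is $\sqrt x$ times a linear polynomial. The residues of $S$ at $y$ and at $1$ are $\tau y$ and $\bar\tau$. They determine that polynomial, and we find
\[
S(x)=\sqrt x\,\Bigl(\frac{\tau\sqrt y}{x-y}+\frac{\bar\tau}{x-1}\Bigr),\qquad
R(x)=\frac{\tau\sqrt x}{\sqrt x+\sqrt y}+\frac{\bar\tau\sqrt x}{\sqrt x+1}.
\]
This limit does not depend on the subsequence. By \eqref{eq:phi-values}, the required limit is $\tau R(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
In $\lambda$, each of the values $1,\ldots,m-1$ occurs $k$ times, and there are $o(q)$ further entries. Hence $\lambda_j/m=1-j/q+o(1)$, uniformly in $j$. The formulas in Theorem~\ref{thm:main}(i) give $N/(mq)\to\tau^2/2$ and $L/(mq)\to\tau\bar\tau$.

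Since $y\cH'(y)/\cH(y)=N+\sum_jy/(y+\tan^2\vartheta_j)$, Proposition~\ref{prop:log-derivative} yields
\[
\frac1L\sum_{j=1}^L\frac y{y+\tan^2\vartheta_j}\longrightarrow\frac{\sqrt y}{1+\sqrt y}
=\frac2\pi\int_0^{\pi/2}\frac{y\,\dd\vartheta}{y+\tan^2\vartheta}\qquad(y>0,\ y\neq1).
\]
With $\omega=\cos^2\vartheta$, the integrand is $y\omega/(1+(y-1)\omega)$, which is continuous on $[0,\pi/2]$. Its expansion at $y=1$ shows that these integrals determine all moments of $\omega$, and hence determine a probability measure on $[0,\pi/2]$. So every weak limit point of $\frac1L\sum_j\delta_{\vartheta_j}$ is the uniform distribution.
\end{proof}

\section{By-products}\label{sec:byproducts}

\subsection{Asymptotic normality}

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:limit}, the probability distribution $(A_j/A(1))_{0\leq j\leq L}$ is asymptotically normal, with mean asymptotic to $L/2$ and variance asymptotic to $L/8$. For the coefficients of $h_n^*(y)$, the variance is asymptotic to $n^2/16$.
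\end{corollary}

\begin{proof}
We use Harper's argument~\cite{Harper}. Since $A(y)/A(1)=\prod_j(y\cos^2\vartheta_j+\sin^2\vartheta_j)$, the distribution is that of a sum of independent Bernoulli variables. Its mean is $\sum_j\cos^2\vartheta_j\sim L/2$ and its variance is $\sum_j\cos^2\vartheta_j\sin^2\vartheta_j\sim L/8$, by Theorem~\ref{thm:limit}. The variance tends to infinity, so Lindeberg's theorem applies. For $h_n^*$ we have $L\sim n^2/2$.
\end{proof}

\subsection{The other Beck--Pixton summands}

The proof of Theorem~\ref{thm:BP} is a half-integral version of the Betke--McMullen decomposition~\cite{BM}. Athanasiadis~\cite{Athanasiadis} combined unimodular triangulations with the $g$-theorem to prove unimodality for the Birkhoff polytope itself. We use two known facts.
\begin{enumerate}
\item A flow polytope with integral netflow has a regular unimodular triangulation \cite[Section~2]{HPPS}.
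\item Let $\sigma$ be a face of a regular triangulation of a polytope $\mathcal P$, not contained in the boundary of $\mathcal P$. Its link is the boundary complex of a simplicial polytope. Hence, by \cite{StanleyG},
\[
h_{\lk\sigma}(y)=\sum_{\eta\in\lk\sigma}y^{|\eta|}(1-y)^{\dim\mathcal P+1-|\sigma|-|\eta|}
\]
is palindromic and unimodal of degree $\dim\mathcal P+1-|\sigma|$, with positive integer coefficients. Here $|\sigma|$ is the number of vertices of $\sigma$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:BP}]
We may assume that $C_{\br}(t)\neq0$ for some $t\geq0$. For $i<j$,
\[
\frac1{1-w_j/w_i}=\sum_{f\geq0}(w_j/w_i)^f,\qquad \frac1{1-w_i/w_j}=-\sum_{f\geq1}(w_j/w_i)^f .
\]
Form the multigraph on $\{1,\ldots,n\}$ with $r_i$ \emph{weak} and $r_j$ \emph{strict} edges from $i$ to $j$, for each $i<j$. It is connected, and its edge set $E$ has $n(n-1)$ elements. For $f\in\RR^E$, let $\partial f\in\RR^n$ record outflow minus inflow, and put $\theta=(r_i-1)_{1\leq i\leq n}$. By \eqref{eq:BP}, $(-1)^{\sum_i(i-1)r_i}C_{\br}(t)$ counts the $f\in\ZZ^E$ with $\partial f=t\theta$ that are nonnegative on weak edges and positive on strict edges.

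Let $g_0$ equal $\frac12$ on weak edges and $-\frac12$ on strict edges. Then
\[
(\partial g_0)_i=\frac12\sum_{j\neq i}(r_i-r_j)=\frac n2\,\theta_i .
\]
Let $\Lambda=\{f\in\ZZ^E:\partial f\in\ZZ\theta\}$, so that $2g_0\in\Lambda$. The translation $g=f+g_0$ identifies the flows above with the nonnegative points $g\in g_0+\Lambda$ such that $\partial g=(t+n/2)\theta$. All coordinates of such a point are positive.

By our assumption, such a point exists for some $t\geq0$. Vertex $1$ has only outgoing edges, so $\theta_1>0$, and consequently there are no such points with $t<0$. Moreover, the polytope $\mathcal P=\{g\in\RR_{\geq0}^E:\partial g=\theta\}$ contains a positive point. It therefore has dimension $|E|-(n-1)=(n-1)^2$. Call $s$ the \emph{level} of $g$ if $\partial g=s\theta$, and let $\mathcal K$ be the cone over $\mathcal P$. We have shown that
\begin{equation}\label{eq:cone}
\frac{y^{n/2}h^*_{\br}(y)}{(1-y)^{\dim\mathcal P+1}}=\sum_{g\in\mathcal K\cap(g_0+\Lambda)}y^{\operatorname{level}(g)} .
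\end{equation}

Fix a regular unimodular triangulation of $\mathcal P$. The vertices of each maximal simplex form a basis of $\Lambda$. Each $g$ in \eqref{eq:cone} has a unique expression $g=\sum_vc_vv$, over the vertices of a face, with all $c_v>0$. As $2g\in\Lambda$, all $2c_v$ are integers. Let $\sigma$ be the face formed by the vertices with $c_v\notin\ZZ$. Then $\sigma$ belongs to the set
\[
\Sigma=\Bigl\{\sigma:\ \tfrac12\textstyle\sum_{v\in\sigma}v\in g_0+\Lambda\Bigr\}.
\]
Conversely, take $\sigma\in\Sigma$ and $\eta\in\lk\sigma$. Any choice of $c_v\in\frac12+\ZZ_{\geq0}$ for $v\in\sigma$ and $c_v\in\ZZ_{>0}$ for $v\in\eta$ gives a point in \eqref{eq:cone}. All vertices have level one, so the right side of \eqref{eq:cone} equals
\[
\sum_{\sigma\in\Sigma}\frac{y^{|\sigma|/2}}{(1-y)^{|\sigma|}}\sum_{\eta\in\lk\sigma}\Bigl(\frac y{1-y}\Bigr)^{|\eta|}.
\]
Hence
\begin{equation}\label{eq:links}
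h^*_{\br}(y)=\sum_{\sigma\in\Sigma}y^{(|\sigma|-n)/2}\,h_{\lk\sigma}(y).
\end{equation}

For $\sigma\in\Sigma$, the point $\frac12\sum_{v\in\sigma}v$ is one of the points in \eqref{eq:cone}. So $(|\sigma|-n)/2$ is a nonnegative integer. The coordinates of this point are positive, so $\sigma$ is not contained in the boundary of $\mathcal P$. Each term of \eqref{eq:links} is therefore symmetric and unimodal with nonnegative integer coefficients, and its center is
\[
\frac{|\sigma|-n}2+\frac{(n-1)^2+1-|\sigma|}2=\binom{n-1}2 .
\]
The center does not depend on $\sigma$, so the sum has the same properties.
\end{proof}

For $n=4$, enumeration of the flows gives
\begin{align*}
h^*_{(4,0,0,0)}(y)&=1+54y+405y^2+760y^3+405y^4+54y^5+y^6,\\
h^*_{(3,1,0,0)}(y)&=10y\,(1+10y+20y^2+10y^3+y^4),\\
h^*_{(3,0,1,0)}(y)&=y^2(10+26y+10y^2),\\
h^*_{(2,2,0,0)}(y)&=y^2(9+22y+9y^2),\\
h^*_{(2,1,1,0)}(y)&=y^2(1+4y+y^2),
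\end{align*}
and the other summands vanish. All five polynomials are real-rooted. Whether every nonzero $h^*_{\br}(y)$ is real-rooted remains open. The method of Section~\ref{sec:morris} needs all the integration variables to enter symmetrically, and this fails for general $\br$. The corresponding statement for the full sum \eqref{eq:BP} is false, since the numerator for $H_3(t)$ is $1+y+y^2$.

\end{document}
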